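\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A difference identity in the Euler graph]
{A difference identity for path counts and the Euler adic system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Euler graph, generalized Eulerian numbers, adic transformation,
ergodic measure}
\subjclass[2020]{37A05, 37A25, 05A15}

\begin{abstract}
We give a short proof of the Petersen--Varchenko limit theorem for ratios of
path counts in the Euler graph, with an explicit error bound. The theorem
implies that the Euler adic system has exactly one ergodic invariant
probability measure of full support. The proof rests on the fact that the
differential operator which counts paths commutes with multiplication by $x-y$.
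\end{abstract}

\maketitle

\section{Introduction}

Let $e_1=(1,0)$ and $e_2=(0,1)$. The vertices of the \emph{Euler graph} are
the points of $\mathbb Z_{\ge0}^2$. A vertex $P=(p,q)$ has \emph{level} $p+q$,
and it sends $q+1$ horizontal edges to $P+e_1$ and $p+1$ vertical edges to
$P+e_2$. The \emph{root} is $R=(0,0)$.

Write $\dim(P,Q)$ for the number of directed paths from $P$ to $Q$, with
$\dim(P,P)=1$, and with $\dim(P,Q)=0$ if $Q$ has a negative coordinate.
We show that
\begin{equation}\label{identity}
\dim(P+e_1,Q)-\dim(P+e_2,Q)=\dim(P,Q-e_1)-\dim(P,Q-e_2)
\end{equation}
whenever the level of $Q$ exceeds that of $P$, and we deduce that
\begin{equation}\label{bound}
\left|\frac{\dim(P,(i,j))}{\dim(R,(i,j))}-\frac1{(n+1)!}\right|
\le\frac{n}{\min(i,j)+1}
\end{equation}
for every vertex $P$ of level $n\le i+j$. In particular, the
\emph{generalized Eulerian numbers} $A_{p,q}(i,j)=\dim((p,q),(p+i,q+j))$
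satisfy
\begin{equation}\label{limit}
\frac{A_{p,q}(i,j)}{A_{0,0}(p+i,q+j)}\longrightarrow\frac1{(p+q+1)!}
\qquad\text{as }\min(i,j)\to\infty .
\end{equation}

Formula \eqref{limit} is the limit theorem of Petersen and Varchenko \cite{PV},
and its interest comes from the adic dynamical system on the Euler graph.
Bailey, Keane, Petersen and Salama \cite{BKPS} proved that the symmetric
measure of this system is ergodic. Frick and Petersen \cite{FP} proved that no
other ergodic measure has full support. They coded paths by permutations,
sorted the permutations by their clusters of small letters, and isolated the
dominant term. Gnedin and Olshanski \cite{GO} found all the ergodic measures,
and their work also contains \eqref{limit}. They computed the limits with one
coordinate fixed by means of bucket sorting, and passed to the general case by
a monotone coupling and compactness. The proof in \cite{PV} combines an
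alternating-sum formula for $A_{p,q}(i,j)$, monotonicity of ratios, and a
bijection between sets of ``good'' paths. Strasser \cite{S} treated
generalizations of the system using closed formulas.

The proof below needs no coding, bijection, closed formula or monotonicity,
and no preliminary limit. Its algebraic input is known. The operator we use is
conjugate to Dumont's derivation $xy(\partial_x+\partial_y)$ \cite{D}. Chen
and Fu used the fact that this derivation annihilates $x-y$ to compute the
generating function of the Eulerian polynomials; see \cite[Section 2]{CF} and
\cite[Section 4]{C}. One can also read \eqref{identity} off the generating
function of Carlitz and Scoville \cite[Theorem 9]{CS}. The plan of comparing
starting vertices on one level is that of \cite{FP,PV}. What appears to be new
is the observation that \eqref{identity} makes this comparison immediate: it
moves the difference to the far end of the paths, where the Eulerian
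recurrence shows that it is small.

We recall the dynamical terms. Let $X$ be the space of infinite paths $\omega$
starting at $R$, and let $\omega_N=(i_N,j_N)$ be the vertex of $\omega$ at
level $N$. Prescribing the first $n$ edges defines a \emph{cylinder} of
length $n$. Two paths lie in the same orbit of the adic transformation exactly
when they agree from some level on; see \cite{FP,PV} for the transformation
itself. A Borel probability measure on $X$ is \emph{invariant} if the measure
of a cylinder depends only on its terminal vertex. Such a measure is
\emph{ergodic} if every Borel union of orbits has measure $0$ or $1$, and
\emph{fully supported} if every cylinder has positive measure. The
\emph{symmetric measure} $\eta$ is the law of the random path that chooses
each edge uniformly among those available.

The main theorem of \cite{PV}, with the value of the limit included, is the
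following.

\begin{thm}\label{main}
Let $P$ be a vertex of level $n$. Along every infinite path whose coordinates
$i_N$ and $j_N$ are both unbounded,
\[
\lim_{N\to\infty}\frac{\dim(P,(i_N,j_N))}{\dim(R,(i_N,j_N))}=\frac1{(n+1)!}.
\]
In particular, the limit exists and depends only on the level of $P$.
\end{thm}

Section \ref{sec-graph} records two elementary counts. We prove Formula
\eqref{identity} in Section \ref{sec-identity}, and Formula \eqref{bound} and
Theorem \ref{main} in Section \ref{sec-limit}. Section \ref{sec-measure} gives
the application to invariant measures.

\section{The Euler graph}\label{sec-graph}

Exactly $k+2$ edges leave each vertex of level $k$, so there are $(n+1)!$
paths of length $n$ starting at $R$.

If $Q=(i,j)$ is a vertex different from $P$, then sorting the paths from $P$
to $Q$ by their last edge gives the Eulerian recurrence
\begin{equation}\label{rec}
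\dim(P,Q)=(j+1)\dim(P,Q-e_1)+(i+1)\dim(P,Q-e_2).
\end{equation}

\section{The difference identity}\label{sec-identity}

\begin{thm}\label{thm-identity}
Formula \eqref{identity} holds for all vertices $P=(p,q)$ and $Q=(i,j)$ with
$i+j>p+q$.
\end{thm}

\begin{proof}
Define a linear operator on polynomials in $x,y$ by
$Ug=(\partial_x+\partial_y)(xyg)$. Then
\[
U(x^ay^b)=(b+1)\,x^{a+1}y^b+(a+1)\,x^ay^{b+1},
\]
which lists the edges leaving $(a,b)$. By induction on $k$,
\[
U^k(x^ay^b)=\sum_{r+s=a+b+k}\dim((a,b),(r,s))\,x^ry^s .
\]
Since $(\partial_x+\partial_y)(x-y)=0$, the operator $U$ commutes with
multiplication by $x-y$. Hence
\[
U^k(x^{p+1}y^q)-U^k(x^py^{q+1})=(x-y)\,U^k(x^py^q).
\]
Take $k=i+j-p-q-1$ and compare the coefficients of $x^iy^j$.
\end{proof}

\section{The limit theorem}\label{sec-limit}

\begin{thm}\label{thm-bound}
Formula \eqref{bound} holds for every vertex $Q=(i,j)$ and every vertex $P$ of
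level $n\le i+j$.
\end{thm}

\begin{proof}
The case $n=0$ is trivial, so let $n\ge1$. Put $m=\min(i,j)+1$, and for any
vertex $V$ put $K(V)=\dim(V,Q)/\dim(R,Q)$. We have $K(V)\le1$, because there
is a path from $R$ to $V$.

Let $V$ have level $n-1$. By \eqref{rec}, both $\dim(V,Q-e_1)$ and
$\dim(V,Q-e_2)$ lie between $0$ and $\dim(V,Q)/m$. So \eqref{identity} gives
\[
|K(V+e_1)-K(V+e_2)|\le\frac{K(V)}m\le\frac1m .
\]
Thus $K$ changes by at most $1/m$ from each of the $n+1$ vertices of level $n$
to the next, and any two of its values on that level differ by at most $n/m$.

Sorting the paths from $R$ to $Q$ by their first $n$ edges gives
\[
\sum_\gamma K(\text{terminal vertex of }\gamma)=1,
\]
where $\gamma$ runs over the $(n+1)!$ paths of length $n$ starting at $R$.
So $1/(n+1)!$ is an average of values of $K$ on level $n$, and it therefore
lies within $n/m$ of $K(P)$.
\end{proof}

Letting $\min(i,j)\to\infty$ gives \eqref{limit}. The coordinates of a path
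are nondecreasing, so if both are unbounded then $\min(i_N,j_N)\to\infty$.
This completes the proof of Theorem \ref{main}.

\section{The symmetric measure}\label{sec-measure}

The passage from path counts to measures is the standard one due to Vershik;
compare \cite[Section 3]{FP}. We include it for completeness.

\begin{cor}
The symmetric measure $\eta$ is invariant, ergodic and fully supported, and it
is the only Borel probability measure on $X$ with these three properties.
\end{cor}

\begin{proof}
Every cylinder of length $n$ has $\eta$-measure $1/(n+1)!$, so $\eta$ is
invariant and fully supported. Let $Y$ be the set of paths with both
coordinates unbounded. At least one horizontal edge leaves every vertex, so
the $\eta$-probability of using no horizontal edge from level $M$ on is at
most $\prod_{N\ge M}\frac{N+1}{N+2}=0$. The same holds for vertical edges.
Hence $\eta(Y)=1$.

Let $\mathcal F_N$ be the $\sigma$-algebra generated by all edges after the
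first $N$. These $\sigma$-algebras decrease to the $\sigma$-algebra
$\mathcal I$ of Borel unions of orbits. Let $\mu$ be an invariant measure.
Conditionally on $\mathcal F_N$, the first $N$ edges are uniformly distributed
over the paths from $R$ to $\omega_N$. If $C$ is a cylinder with terminal
vertex $P$, the reverse martingale theorem and Theorem \ref{main} therefore
give
\begin{equation}\label{cond}
\mu(C\mid\mathcal I)(\omega)
=\lim_{N\to\infty}\frac{\dim(P,\omega_N)}{\dim(R,\omega_N)}=\eta(C)
\qquad\text{for $\mu$-a.e. }\omega\in Y .
\end{equation}

For $\mu=\eta$, this says that each set in $\mathcal I$ is independent of all
cylinders, and hence of itself. So $\eta$ is ergodic.

Now let $\mu$ be ergodic and fully supported. For each $k$, the set of paths
with $\min(i_N,j_N)\ge k$ for all large $N$ belongs to $\mathcal I$ and
contains a cylinder, so it has measure $1$. Intersecting over $k$ gives
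$\mu(Y)=1$. Integrating \eqref{cond}, we get $\mu(C)=\eta(C)$ for every
cylinder $C$.
\end{proof}

\begin{rem}
Call a path $\omega$ \emph{generic} for $\eta$ if the limit in \eqref{cond}
equals $\eta(C)$ for every cylinder $C$. As in \cite{PV}, the generic paths
are exactly those in $Y$. Indeed, Theorem \ref{main} gives one inclusion, and
for $\omega\notin Y$ there is a vertex $P$ with $\dim(P,\omega_N)=0$ for all
$N$. Formula \eqref{bound} is a quantitative form of the ``directional unique
ergodicity'' of \cite{PV}.
\end{rem}

\begin{rem}
The limits in the coordinate directions were not needed above, but
\eqref{identity} yields them too. For fixed $P=(p,q)$ and fixed $j$ we recover
the formula of Gnedin and Olshanski \cite{GO},
\begin{equation}\label{side}
\lim_{i\to\infty}\frac{\dim(P,(i,j))}{\dim(R,(i,j))}
=\frac1{(p+q+1)!}\prod_{t=-q}^{p}\Bigl(1+\frac t{j+1}\Bigr).
\end{equation}
Both sides vanish if $q>j$, so let $q\le j$, $i>p$ and $Q=(i,j)$. Put
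\[
u=\frac{\dim(P+e_1,Q)}{\dim(P,Q)},\qquad
v=\frac{\dim(P+e_2,Q)}{\dim(P,Q)},\qquad \theta=u-v .
\]
Sorting paths by their first edge gives $(q+1)u+(p+1)v=1$, so
\begin{equation}\label{steps}
u=\frac{1+(p+1)\theta}{p+q+2},\qquad v=\frac{1-(q+1)\theta}{p+q+2}.
\end{equation}
The paths that take their vertical steps first show that
$\dim(P,Q)\ge(j+1)^{i-p}$. On the other hand,
$\dim(P,Q-e_2)\le(i+1)^{2j}j^{\,i-p}$. Indeed, a path from $P$ to $Q-e_2$ has
at most $j$ vertical steps, each with at most $i+1$ choices of column and
$i+1$ choices of edge, and it has at most $j$ choices of edge at each
horizontal step. Hence $(i+1)\dim(P,Q-e_2)/\dim(P,Q)\to0$, and \eqref{rec} and
\eqref{identity} give $\theta\to1/(j+1)$. Multiplying the ratios \eqref{steps}
along a path from $R$ to $P$ proves \eqref{side}.

For $P=(1,0)$ the limit \eqref{side} is $\frac12+\frac1{2(j+1)}$. So the order
of the bound \eqref{bound}, as a function of $\min(i,j)$, cannot be improved.
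\end{rem}

\end{document}
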